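\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)}}
\usepackage[left=2.3cm,right=2.3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\kk{\mathbf{k}}
\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\Gm{\mathbb{G}_m}
\def\O{\mathcal{O}}
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\L{\mathcal{L}}
\def\M{\mathcal{M}}
\def\P{\mathcal{P}}
\def\W{\mathcal{W}}
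\def\Sch{\mathcal{S}}
\def\Gb{\overline{G}}
\def\Aut{\mathrm{Aut}}
\def\Autz{\mathrm{Aut}^\circ}
\def\Bir{\mathrm{Bir}}
\def\Pic{\mathrm{Pic}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\sHom{\mathcal{H}om}
\def\sEnd{\mathcal{E}nd}
\def\Mat{\mathrm{Mat}}
\def\Sym{\mathrm{Sym}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\H{\mathrm{H}}

\begin{document}

\title{Automorphism groups of projective bundles over surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to conjugacy, the relatively maximal automorphism groups of $\PP^{n-1}$-bundles over smooth projective surfaces, for every $n\geq 2$, every surface and every algebraically closed field. Over a surface ruled over an elliptic curve $C$, such a group comes from a homogeneous bundle on $C\times\PP^1$, or from a fiber product $S\times_C\PP(E)$ with $E$ in an explicit list of semistable bundles. For $n=2$ in characteristic zero, this recovers a theorem of Fong, with two corrections.
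\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The maximal connected algebraic subgroups of $\Bir(\PP^2)$ and $\Bir(\PP^3)$ are known from the work of Enriques, Fano and Umemura. In the treatment of $\Bir(\PP^3)$ by Blanc, Fanelli and Terpereau \cite{BFT,BFT2}, a central step is a relative problem: find the $\PP^1$-bundles over surfaces whose automorphism group cannot be enlarged by a birational map respecting the fibration. We study this problem for projective bundles of any rank over any surface.

\medskip

\emph{The field $\kk$ is algebraically closed, of characteristic $p\geq 0$. Curves and surfaces serving as a base are smooth and projective, unless we say otherwise.}

\subsection{Relatively maximal automorphism groups}

A $\PP^{n-1}$-bundle $\pi\colon X\to S$ is the bundle $\PP(\E)$ of lines in a vector bundle of rank $n$. A birational map between two such bundles is \emph{square} if it covers a birational map of the bases and is an isomorphism on generic fibers. The second condition is automatic for $n=2$. The square birational self-maps of $X$ form the group
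\[
\Bir(X/S)\simeq \PGL_n(\kk(S))\rtimes\Bir(S).
\]
We call $\Autz(X)$ \emph{relatively maximal} if it is maximal among the connected algebraic subgroups of $\Bir(X/S)$. Proposition \ref{prop:reg} shows that this agrees with the notion used in \cite{BFT,Fong}, and that every maximal connected algebraic subgroup of $\Bir(X/S)$ is conjugate to such a group. Conjugacy always refers to square birational maps.

The earlier classifications that we know of concern $n=2$. For rational surfaces, they are due to Blanc, Fanelli and Terpereau \cite{BFT} when $p=0$, and to Blanc and Terpereau \cite{BT} when $p\geq3$. For non-rational ruled surfaces and $p=0$, the classification is Fong's \cite[Theorem A]{Fong}, which is our starting point. Fong and Zimmermann \cite{FZ} used it to study $\Bir(C\times\PP^2)$, and left aside the $\PP^1$-bundles over non-ruled surfaces.

\subsection{The main results}

We call $X\to S$ \emph{homogeneous} if $h^*X\simeq X$ over $S$ for all $h\in\Autz(S)$.

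Let $C$ be an elliptic curve. The geometrically ruled surfaces $S\to C$ with $\Autz(S)$ transitive on $C$ are $C\times\PP^1$, the surfaces $S_L=\PP(\O_C\oplus L)$ with $L\in\Pic^0(C)$ non-trivial, and Atiyah's indecomposable surfaces $\A_0$ and $\A_1$, of even and odd degree. We define subgroups of $\Pic^0(C)$ by
\[
\Lambda(S_L)=\langle L\rangle,\qquad \Lambda(\A_0)=\{\O_C\},\qquad \Lambda(\A_1)=\{M \mid M^{2}\simeq\O_C\}.
\]
A semistable bundle $E$ on $C$ is the direct sum of its \emph{blocks} $E_W$, where $W$ runs through its stable factors and $E_W$ is an iterated extension of copies of $W$. All these factors have the same rank $r(E)$, the denominator of the slope $\mu(E)$. We call $E$ \emph{$S$-separated} if no two non-isomorphic stable factors of $E$ differ by tensoring with an element of $\Lambda(S)$.

\begin{theoremA}\label{thmA}
Let $C$ be a curve of genus $g\geq1$ and let $n\geq2$. Up to conjugacy, the relatively maximal automorphism groups of $\PP^{n-1}$-bundles over surfaces birational to $C\times\PP^1$ are exactly the groups $\Autz(X)$ for the following bundles $X\to S$.
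\begin{enumerate}
\item[\rm(I)] If $g=1$:
\begin{enumerate}
\item[\rm(i)] $S=C\times\PP^1$, and $X$ is any homogeneous bundle.
\item[\rm(ii)] $S=S_L$ with $L$ of infinite order, and $X=S\times_C\PP(E)$ with $E$ semistable and $S$-separated.
\item[\rm(iii)] $S=S_L$ with $L$ of finite order, or $S=\A_0$, and $X=S\times_C\PP(E)$ with $E$ polystable and $S$-separated.
\item[\rm(iv)] $S=\A_1$, and $X=S\times_C\PP(E)$ with $E$ polystable, $S$-separated, and $r(E)\not\equiv2\pmod 4$.
\end{enumerate}
\item[\rm(II)] If $g\geq2$: $S=C\times\PP^1$ and $X=S\times\PP^{n-1}$.
\end{enumerate}
\end{theoremA}

In every case, $\Autz(X)\to\Autz(S)$ is surjective. In (ii)--(iv), the neutral component of its kernel is $\Aut(E)/\Gm$. For $p=0$, the bundles of case (i) are described in Remark \ref{rem:hom}. The next result gives the repetitions in the list. For $S=\A_1$, we denote by $\tau\colon S\to C$ the ruling, by $\sigma$ a section with $\sigma^2=1$, and we set $V_1=\tau_*\O_S(\sigma)$.

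\begin{theoremA}\label{thmB}
A square birational map that conjugates two groups of Theorem \ref{thmA} {\rm(I)} covers an isomorphism of the bases. In case {\rm(i)}, it is itself an isomorphism. In cases {\rm(ii)--(iv)}, the groups given by $E$ and $E'$ are conjugate over the identity of $S$ if and only if $E'$ is obtained from $E$ by a sequence of the following operations:
\begin{enumerate}
\item tensoring $E$ with a line bundle;
\item tensoring one block with an element of $\Lambda(S)$;
\item if $S=\A_1$ and $4\mid r(E)$, replacing every block $W^{\oplus m}$ with $W'^{\oplus m}$, where $W'\subset W\otimes V_1$ is stable of slope $\mu(E)+\frac12$.
\end{enumerate}
\end{theoremA}

\begin{corollaryA}\label{corC}
Let $g=1$ and $n=2$. In every characteristic, the bundles of Theorem \ref{thmA} are the following, where $M\in\Pic^0(C)$:
\begin{enumerate}
\item over $C\times\PP^1$: $\PP(\O\oplus (M\boxtimes\O_{\PP^1}(b)))$ with $b\geq0$, $\A_0\times\PP^1$ and $\A_1\times\PP^1$;
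\item over $S\in\{S_L,\A_0,\A_1\}$: $S\times\PP^1$, and $S\times_CS_M$ with $M\notin\Lambda(S)$;
\item over $S\in\{S_L,\A_0\}$: $S\times_C\A_1$;
\item over $S_L$ with $L$ of infinite order: $S_L\times_C\A_0$.
\end{enumerate}
\end{corollaryA}

For $p=0$, this differs from \cite[Theorem A]{Fong} in two places. The group of $\A_1\times_C\A_1$ is not relatively maximal, and two of the families listed there are conjugate. We check both points directly in Remark \ref{rem:corr}.

\medskip

The method also covers all other surfaces. Let $\Omega_0=\PP^1\times\PP^1$. For $a\geq1$, let $j\colon\Omega_a\hookrightarrow\PP(1,1,a)$ be the smooth locus. Thus $\Omega_1=\PP^2$, and for $a\geq 2$ the surface $\Omega_a$ is the Hirzebruch surface $\FF_a$ minus its negative section. For $X=\PP(\E)$ over this open surface, $\Autz(X)$ denotes the neutral component of the automorphism group of the pair $(\PP(1,1,a),j_*\E)$, modulo scalars. Let $\kappa\colon\PP^1\times\PP^1\to\Sym^2\PP^1=\PP^2$ be the quotient map, and let $\Sch_b=\kappa_*\O(b,0)$ be the Schwarzenberger bundle. When $p=0$, we read $p^e$ as $1$.

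\begin{theoremA}\label{thmD}
Let $n\geq2$. Up to conjugacy, the relatively maximal automorphism groups of $\PP^{n-1}$-bundles over rational surfaces are exactly the groups $\Autz(X)$ where:
\begin{enumerate}
\item[\rm(i)] $X$ is a bundle over $\Omega_a$, with $a\geq0$, and no curve of $\Omega_a$ is $\Autz(X)$-invariant; or
\item[\rm(ii)] $n=2m$ and $X=\PP(\Sch_b^{\oplus m})$, with $b\geq1$ and $b\notin\{p^e,2p^e\mid e\geq0\}$.
\end{enumerate}
\end{theoremA}

For $n=2$, the condition on $b$ was found in \cite{BFT} for $p=0$ and in \cite{BT} for $p\geq3$. Those articles also give explicit lists in place of (i).

If $S$ is a minimal surface that is not birationally ruled, then $\Autz(S)$ is an abelian variety of dimension at most two, and the dimension is two exactly when $S$ is abelian.

\begin{theoremA}\label{thmE}
Let $S$ be a minimal surface that is not birationally ruled, and let $n\geq2$. Up to conjugacy, the relatively maximal automorphism groups of $\PP^{n-1}$-bundles over surfaces birational to $S$ are exactly the groups $\Autz(\PP(\E))$ for the following bundles $\E$ on $S$.
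\begin{enumerate}
\item[\rm(i)] If $\Autz(S)$ is trivial: $\E=\O_S^{\oplus n}$.
\item[\rm(ii)] If $\Autz(S)$ is an elliptic curve, with generic orbit $T$: $\E=\W\otimes\bigoplus_jM_j^{\oplus m_j}$, where $\PP(\W)$ is homogeneous, $M_j\in\Pic^0(S)$, and the restrictions of the $\W\otimes M_j$ to $T$ are stable and pairwise non-isomorphic.
\item[\rm(iii)] If $S$ is abelian: any $\E$ such that $\PP(\E)$ is homogeneous.
\end{enumerate}
\end{theoremA}

The bundles in (iii) are the semi-homogeneous bundles of Mukai \cite{Mukai}. In Theorems \ref{thmA} (i) and \ref{thmD} (i), every bundle with the stated symmetry occurs, and we do not enumerate their isomorphism classes. Nor do we decide which of our groups are maximal in the whole of $\Bir(X)$.

\subsection{Plan of the article}

We use vector bundles in place of the Sarkisov program. Section \ref{sec:prel} collects preliminaries. In Section \ref{sec:reg}, we show that every connected algebraic subgroup of $\Bir(X/S)$ acts on a projective bundle. In Section \ref{sec:inv}, we translate relative maximality into a vanishing statement for invariant subsheaves. The underlying idea, enlarging a unipotent group by allowing more poles, appears for $\PP^1$-bundles in \cite{BFT,FongSurf,FongZikas,Kollar}. The use of anti-affine groups to study homogeneous bundles comes from Brion \cite{BrionHom}, and also appears in \cite{Fong}. Sections \ref{sec:ell}, \ref{sec:rat} and \ref{sec:nonruled} treat elliptic ruled, rational and non-ruled surfaces. Section \ref{sec:proofs} completes the proofs.

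\section{Preliminaries}\label{sec:prel}

\subsection{Algebraic groups}

Algebraic groups are smooth, and $\Autz$ carries its reduced structure. A connected algebraic subgroup of $\Bir(X)$ is the image of a connected algebraic group acting rationally on $X$. We use the following standard facts on a connected algebraic group $G$.

\begin{enumerate}
\item[(G1)] An action of $G$ descends along any proper morphism $f$ with $f_*\O=\O$ (Blanchard's lemma, \cite[Proposition 4.2.1]{BSU}).
\item[(G2)] If $G$ acts rationally on a projective variety and every element acts biregularly, then the action is regular. Indeed, by generic flatness of its graph, it is regular over a dense open subset of $G$, and the translates of this subset cover $G$.
\item[(G3)] A rational action of $G$ on a surface becomes regular on some minimal surface. The base points of a $G$-equivariant birational map of surfaces are fixed points \cite[\S2.1]{FongSurf}.
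\item[(G4)] There is a largest subgroup $G_0\subset G$ that is anti-affine, i.e.\ $\O(G_0)=\kk$. It is connected and central, and $G/G_0$ is affine \cite[Theorem 1.2.1]{BSU}. Hence $G_0$ acts trivially on every rational $G$-module, and maps onto every abelian variety that is a quotient of $G$.
\end{enumerate}
The notation $G_0$ keeps this meaning throughout.

\subsection{Groups acting on projective bundles}

Let $\E$ be a vector bundle on a curve or surface $Y$, and let a connected algebraic group $G$ act on $\PP(\E)$. We write $\Gb$ for its image in $\Autz(Y)$. Each $h\in G$ is induced by an isomorphism
\[
h^*\E\simeq\E\otimes\L_h,\qquad\L_h\in\Pic^0(Y),
\]
unique up to a scalar. A sheaf of rational sections of $\E$ is \emph{invariant} if these isomorphisms preserve it. If it is locally free, then $G$ acts on its projectivization by (G2). This applies to saturated invariant subsheaves, which are reflexive and hence locally free. We call $\E$ \emph{irreducible} (under $G$) if it has no non-zero invariant subsheaf of smaller rank.

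If $\F,\F'$ are invariant subquotients of $\E$, the twists $\L_h$ cancel in $\sHom(\F,\F')$. This sheaf is therefore $G$-linearized, and its space of sections $\Hom_U(\F,\F')$ over an invariant open set $U$ is a rational $G$-module. A square birational map $\PP(\E)\dashrightarrow\PP(\E')$ identifies the rational endomorphisms of $\E$ with those of $\E'$.

\begin{lemma}\label{lem:dim}
Let $X=\PP(\E)$ and $G=\Autz(X)$.
\begin{enumerate}
\item The group $\Aut(\E)/\Gm$ has finite index in the kernel of $G\to\Gb$. Hence $\dim G=\dim\Gb+\dim\End(\E)-1$.
\item If a square birational map conjugates $G$ into $\Autz(\PP(\E'))$, then $\End(\E)\subset\End(\E')$.
\item If $H\subset\Autz(Y)$ is a connected algebraic subgroup and $h^*X\simeq X$ for all $h\in H$, then $H\subset\Gb$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An automorphism over $Y$ comes from an isomorphism $\E\simeq\E\otimes M$. Taking determinants shows that $M$ is torsion of bounded order, which leaves finitely many $M$.

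(2) By (G2) and (1), each $u\in\Aut(\E)$ equals $fu'$ with $u'\in\Aut(\E')$ and $f\in\kk(Y)^*$. Both $u$ and $u'$ have constant determinant, so $f\in\kk^*$. Finally, $\End(\E)$ is spanned by its units.

(3) The pairs formed by $h\in H$ and an isomorphism $X\simeq h^*X$ are the points of a group scheme of finite type. Its reduced neutral component acts on $X$ and maps onto $H$.
\end{proof}

\begin{lemma}\label{lem:alg}
Let $D_j$ be division $\kk$-algebras. Then $\prod_j\Mat_{m_j}(\kk)$ is maximal among the finite-dimensional subalgebras of $\prod_j\Mat_{m_j}(D_j)$.
\end{lemma}

\begin{proof}
A subalgebra containing the matrix units is $\prod_j\Mat_{m_j}(A_j)$ with $A_j\subset D_j$. A finite-dimensional $\kk$-algebra without zero divisors is $\kk$.
\end{proof}

\begin{lemma}\label{lem:irr}
If $\E$ is irreducible, then $\E\simeq\W^{\oplus m}$ with $\W$ simple, i.e.\ $\End(\W)=\kk$. If moreover $\Gb$ is trivial, then $\PP(\E)$ is a trivial bundle.
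\end{lemma}

\begin{proof}
Let $\mathfrak r$ be the radical of $\End(\E)$. Then $\mathfrak r\E$ is invariant of smaller rank, so $\mathfrak r=0$. The central idempotents are fixed by the connected group $G$, so they are trivial. Thus $\End(\E)\simeq\Mat_m(\kk)$. If $\Gb$ is trivial, then $G$ acts through $\PGL_m$, so $\F^{\oplus m}$ is invariant for every $\F\subset\W$. Hence $\W$ has rank one.
\end{proof}

\subsection{Vector bundles on an elliptic curve}

The following facts hold on an elliptic curve $C$ in every characteristic; see \cite{Atiyah,Oda} and \cite[Chapter 14]{Pol}. A stable bundle has coprime rank and degree, and is determined by its rank and determinant. There are no non-split extensions between non-isomorphic stable bundles of equal slope, which gives the decomposition into blocks. An indecomposable bundle is semistable, and is determined by its rank and its stable factor. The \emph{socle} of a semistable bundle is the sum of its stable subbundles of the same slope.

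\begin{lemma}\label{lem:curve}
Let $E$ be a vector bundle on an elliptic curve $C$.
\begin{enumerate}
\item Let a connected group $G$ act on $\PP(E)$, transitively on $C$. Then every non-zero invariant subbundle has slope $\mu(E)$, and $E$ is semistable. The blocks and the socle are $G$-invariant, and every direct summand of the socle is $G_0$-invariant.
\item If $E$ is semistable, then $\Autz(\PP(E))$ is transitive on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $E'$ is invariant, then $\det\sHom(E',E)$ is invariant under translations, so it has degree zero. Applying this to the maximal destabilizing subbundle shows that $E$ is semistable. The socle is canonical, and the connected group $G$ cannot permute the blocks. The projectors of the socle are fixed by $G_0$, by (G4).

(2) Let $t$ be a translation and $W$ a stable factor of $E$. Choose $M$ with $M^{r(E)}\simeq t^*\det W\otimes(\det W)^{-1}$. The right-hand side depends only on $\deg W$, so $t^*W'\simeq W'\otimes M$ for every stable factor $W'$ of $E$. Hence $t^*E\simeq E\otimes M$, and Lemma \ref{lem:dim} (3) applies.
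\end{proof}

\section{First reduction step: towards projective bundles}\label{sec:reg}

The first half of the next proof is Weil's regularization argument. The second half extends the descent lemma \cite[Lemma 2.3.2]{BFT}.

\begin{proposition}\label{prop:reg}
Let $G\subset\Bir(X/S)$ be a connected algebraic subgroup. Let $S'$ be a surface birational to $S$ on which the induced action of $G$ is regular. Then $G$ is conjugate, over $S\dashrightarrow S'$, to a subgroup of $\Autz(\PP(\E'))$ for some vector bundle $\E'$ on $S'$.
\end{proposition}

\begin{proof}
We may assume that $S'=S$ and $X=S\times\PP^{n-1}$. The action is $(h,x,v)\mapsto(hx,c(h,x)v)$, where the rational map $c\colon G\times S\dashrightarrow\PGL_n$ satisfies
\[
c(h,x)=c(h',hx)^{-1}\,c(h'h,x).
\]
Let $V\subset S$ be the projection of the domain of $c$. If $x\in V$ and $hx\in V$, the right-hand side is regular at $(h,x)$ for general $h'$. So $c$ is regular at $(h,x)$.

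Cover $U=G\cdot V$ by finitely many translates $h_iV$. Over $h_iV$, take the bundle $V\times\PP^{n-1}$ with projection $(x,v)\mapsto h_ix$. The maps $c(h_j^{-1}h_i,x)$ glue these charts into a bundle $\PP(\E_U)$ over $U$. The maps $c(h_j^{-1}hh_i,x)$ show that $G$ acts regularly on it.

This action is given by an isomorphism $\alpha^*\E_U\simeq\mathrm{pr}_U^*\E_U\otimes\L$, where $\alpha$ is the action on $U$ and $\L$ is a line bundle on $G\times U$. Extend $\L$ to $G\times S$. Let $\Delta_i$ be the curves in $S\setminus U$. After twisting $\L$ by the divisors $G\times\Delta_i$, its natural trivialization on $\{1\}\times U$ extends to a trivialization on $\{1\}\times S$. Associativity of the action gives an isomorphism
\[
\L_{(h'h,x)}\simeq\L_{(h',hx)}\otimes\L_{(h,x)}
\]
on $G\times G\times U$. Its divisor on $G\times G\times S$ is a combination of the $G\times G\times\Delta_i$. Restricting to $h=h'=1$ shows that this divisor is zero.

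Therefore the complement of the zero section of $\L$ is a smooth groupoid of finite type over $S$. It acts linearly on the direct image of $\E_U$ under $U\hookrightarrow S$. A quasi-coherent sheaf on a noetherian algebraic stack is the union of its coherent subsheaves \cite[Proposition 15.4]{LMB}. So this direct image has an invariant coherent subsheaf that extends $\E_U$. Its double dual $\E'$ is locally free because $\dim S=2$, and $G$ acts on $\PP(\E')$.
\end{proof}

By (G3), every connected algebraic subgroup of $\Bir(X/S)$ is thus conjugate into $\Autz(X')$ for a bundle $X'$ over a minimal surface. It suffices to test relative maximality against these groups.

\begin{corollary}\label{cor:test}
Let $X=\PP(\E)\to S$ and $G=\Autz(X)$.
\begin{enumerate}
\item If $\Gb$ is transitive on $S$, then every $G$-equivariant square birational map from $X$ to a bundle over a surface is an isomorphism. In particular, $G$ is relatively maximal.
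\item Assume that $S$ is minimal, that $\Gb=\Autz(S)$, and that either $\Gb$ has no fixed point or $S$ is not birationally ruled. If $\End(\E')=\End(\E)$ for every $G$-equivariant square birational map $X\dashrightarrow\PP(\E')$ over $S$, then $G$ is relatively maximal.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The map of bases has no base point and contracts no curve, so it is an isomorphism. The largest open set over which the map of bundles is an isomorphism is invariant, so it is $S$.

(2) Every equivariant birational map from $S$ to a minimal surface is an isomorphism. Now compare dimensions using Lemma \ref{lem:dim} (1).
\end{proof}

\section{Second reduction step: invariant subsheaves}\label{sec:inv}

\subsection{A vanishing statement}

\begin{lemma}\label{lem:key}
Assume that $G=\Autz(\PP(\E))$ is relatively maximal, and let $U\subset S$ be a dense invariant open set.
\begin{enumerate}
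\item Every finite-dimensional $G$-stable subalgebra $A\subset\End_U(\E)$ is contained in $\End(\E)$.
\item If $\O(U)\neq\kk$, then $\Hom_U(\E/\F,\F)=0$ for every invariant subsheaf $\F\subset\E$.
\item If $U$ is quasi-affine, then $\E$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The connected group $A^*\rtimes G$ acts on $\PP(\E|_U)$. By maximality, $A^*$ maps into $G$, hence into $\Aut(\E)/\Gm$. The elements of $A$ are algebraic over $\kk$, so they have constant determinant. We conclude as in Lemma \ref{lem:dim} (2).

(2) The space $I=\Hom_U(\E/\F,\F)\subset\End_U(\E)$ is a rational $G$-module with $I^2=0$. For each finite-dimensional submodule $I'\subset I$, we can apply (1) to $\kk\oplus I'$. Hence $I\subset\End(\E)$ is finite-dimensional. It is also a torsion-free module over the infinite-dimensional algebra $\O(U)$, so $I=0$.

(3) On a quasi-affine variety, coherent sheaves are globally generated. So this follows from (2).
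\end{proof}

\subsection{Restriction to the fibers of a ruling}

\begin{lemma}\label{lem:ruling}
Let $\tau\colon S\to C$ be a geometrically ruled surface over any curve, with a section $\sigma$. Let a connected group $G$ act on $\PP(\E)$. Then one of the following holds.
\begin{enumerate}
\item On the generic fiber of $\tau$, we have $\E\simeq\O(a)^{\oplus n}$. With $E=\tau_*\E(-a\sigma)$, the group $G$ acts on $\PP(E)$, and evaluation gives an equivariant square birational map $S\times_C\PP(E)\dashrightarrow\PP(\E)$.
\item There is an invariant subsheaf $\F\subset\E$ with $\Hom_{\tau^{-1}(V)}(\E/\F,\F)\neq0$ for all dense affine open $V\subset C$. In particular, $\E$ is not irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\E$ is unstable on the generic fiber, let $\F$ be the saturated subsheaf that extends the sum of the summands of largest degree. Then $\tau_*\sHom(\E/\F,\F)$ has positive rank, which gives (2). Otherwise, since $\Pic^0(S)=\tau^*\Pic^0(C)$, each $h\in G$ gives an isomorphism $h^*(\E(-a\sigma))\simeq\E(-a\sigma)\otimes\tau^*M_h$. It pushes forward to $h^*E\simeq E\otimes M_h$, and (G2) gives (1).
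\end{proof}

\begin{proposition}\label{prop:trivialC}
Let $S\to C$ be geometrically ruled, with $C$ of genus $g\geq1$. If $G=\Autz(X)$ is relatively maximal and acts trivially on $C$, then $g\geq2$ and $G$ is conjugate to $\Autz(C\times\PP^1\times\PP^{n-1})$. Conversely, this group is relatively maximal for $g\geq2$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:key} (2) and \ref{lem:ruling}, we may assume that $S=\PP(B_1)$ and $X=\PP(B_1)\times_C\PP(B_2)$. By (G1), we have $G=G_1\times G_2$ with $G_i=\Aut(B_i)/\Gm$.

Suppose that $B_i$ has an invariant subbundle $0\neq B'\neq B_i$. The rational homomorphisms $B_i/B'\to B'$ form an infinite-dimensional bimodule $I$ over $A=\End(B_i)$, with $I^2=0$. For $x\in I\setminus A$, the algebra $A+AxA$ is finite-dimensional and strictly contains $A$. Its units enlarge $G_i$, hence $G$, which is impossible.

So both $B_i$ are irreducible, and $X=C\times\PP^1\times\PP^{n-1}$ by Lemma \ref{lem:irr}. As $\Autz(X)$ acts trivially on $C$, we get $g\geq2$. The converse follows from Corollary \ref{cor:test} (2) and Lemmas \ref{lem:dim} (2) and \ref{lem:alg}.
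\end{proof}

\subsection{Restriction to the generic orbit of an elliptic curve}\label{ss:T}

Let $S$ be any surface and let $J\subset\Autz(S)$ be an elliptic curve. It is central and has no fixed point, so its orbits are the supports of the fibers of a morphism $q\colon S\to D$ to the curve with function field $F=\kk(S)^J$. The generic stabilizer is a finite subgroup scheme of an elliptic curve, hence is defined over $\kk$, hence is trivial. Thus the generic fiber $T$ of $q$ is a torsor under $J_F$. We call $T$ the \emph{generic orbit}, and write $\E_T$ and $\Hom_T$ for restrictions to $T$ and homomorphisms on $T$. For $V\subset D$ dense affine open, we have
\begin{equation}\label{eq:loc}
\Hom_T(\F,\F')=\Hom_{q^{-1}(V)}(\F,\F')\otimes_{\O(V)}F.
\end{equation}
\emph{In this subsection, $G$ is a connected group acting on $\PP(\E)$, and $G_0$ has image $J$ in $\Autz(S)$.} By \eqref{eq:loc} and (G4), the group $G_0$ fixes the sections over $T$ of every $G_0$-linearized sheaf.

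\begin{lemma}\label{lem:T}
Every non-zero $G_0$-invariant subsheaf of $\E$ has the same slope on $T$ as $\E$, and $\E_T$ is semistable. Moreover, $\E_T$ is stable if and only if $\E$ is irreducible under $G_0$.
\end{lemma}

\begin{proof}
For the first claim, apply Lemma \ref{lem:curve} (1) on a general orbit. The maximal destabilizing subbundle of $\E_T$ is invariant, so $\E_T$ is semistable. It also follows that stability implies irreducibility. Conversely, the socle of $\E_T$ is invariant and $G_0$ fixes its projectors. So a stable summand of the socle is $G_0$-invariant.
\end{proof}

\begin{proposition}\label{prop:split}
Assume that $G=\Autz(\PP(\E))$ is relatively maximal and not transitive on $S$. Then $\E=\bigoplus_j\E_j$, where the $\E_j$ are invariant and irreducible, and $\Hom_T(\E_i,\E_j)=0$ for $i\neq j$.
\end{proposition}

\begin{proof}
The group $G$ fixes a point $d\in D$. Let $\F\subset\E$ be saturated and invariant. By \eqref{eq:loc} and Lemma \ref{lem:key} (2) for $U=q^{-1}(D\setminus\{d\})$, we have $\Hom_T(\E/\F,\F)=0$. The bundle $\sHom(\E/\F,\F)_T$ has degree zero by Lemma \ref{lem:T}, and $T$ has genus one. Riemann--Roch and Serre duality give
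\[
\Ext^1_T(\E/\F,\F)=0,\qquad\Hom_T(\F,\E/\F)=0.
\]
So there is a unique projector $e$ of $\E_T$ with image $\F_T$. By uniqueness it is fixed by $G$, hence regular on an invariant open set. By Lemma \ref{lem:key} (1), $e\in\End(\E)$. Thus every saturated invariant subsheaf has an invariant complement, and the result follows by induction on the rank of the summands.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $G=\Autz(\PP(\E))$ with $\E=\bigoplus_j\W_j^{\oplus m_j}$, where the $(\W_j)_T$ are stable and pairwise non-isomorphic. Then $\End(\E')=\End(\E)$ for every equivariant square birational map $\PP(\E)\dashrightarrow\PP(\E')$.
\end{lemma}

\begin{proof}
The $(\W_j)_T$ have equal slopes by Lemma \ref{lem:T}. So $\End_T(\E)=\prod_j\Mat_{m_j}(D_j)$ with division algebras $D_j$. An element of $\End(\E')$ is fixed by $G_0$. As an endomorphism of $\E$, it is therefore regular on a $J$-invariant open set, hence on $T$. We conclude by Lemmas \ref{lem:dim} (2) and \ref{lem:alg}.
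\end{proof}

\section{Automorphisms of projective bundles over elliptic ruled surfaces}\label{sec:ell}

In this section, $C$ is an elliptic curve and $\tau\colon S\to C$ is a geometrically ruled surface with $\Autz(S)$ transitive on $C$. By Lemma \ref{lem:curve}, $S$ is one of $C\times\PP^1$, $S_L$, $\A_0$, $\A_1$. We fix a section $\sigma$, with $\sigma^2=1$ on $\A_1$ and $\sigma^2=0$ otherwise. We recall the following from \cite{Atiyah,Maruyama,FongSurf}.

The surface $\A_1$ is $\Sym^2C$, the map $\tau$ is the sum, and $\Autz(\A_1)=C$ acts by translation. For $S=S_L$ or $\A_0$, the group $\Autz(S)$ has dimension two. Its open orbit $\Omega$ is the complement of the sections of self-intersection zero, and is affine over $C$. The sheaf $\P=\tau_*\O_\Omega$ is
\[
\P=\bigoplus_{m\in\mathbb Z}L^m\ \text{ for }S_L,\qquad\P=\bigcup_{m\geq0}\Sym^mF_2\ \text{ for }\A_0.
\]
Here $F_m$ denotes the indecomposable bundle of rank $m$ with stable factor $\O_C$.

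We say that $S$ is of \emph{dense type} if $S=S_L$ with $L$ of infinite order, or if $S=\A_0$ and $p=0$. Otherwise, $S$ is of \emph{fibered type}. In the fibered case, the anti-affine part of $\Autz(S)$ is an elliptic curve $J$. This is clear for $C\times\PP^1$ and $\A_1$. For the other surfaces of fibered type, it holds because the two-dimensional group $\Autz(S)$ is not anti-affine \cite[Example 4.2.4]{BSU}. So in the fibered case \S\ref{ss:T} applies to every $G$ that is transitive on $C$.

By Lemmas \ref{lem:curve} (2) and \ref{lem:dim} (3), the group $\Autz(S\times_C\PP(E))$ maps onto $\Autz(S)$ whenever $E$ is semistable.

\begin{lemma}\label{lem:irrell}
Let a connected group $G$ act on $\PP(\E)$, transitively on $C$. If $\E$ is irreducible, then $\E\simeq\tau^*W(a\sigma)^{\oplus m}$ for some stable bundle $W$ on $C$ and some integers $a,m$.
\end{lemma}

\begin{proof}
We are in case (1) of Lemma \ref{lem:ruling}. By transitivity, $\E$ has the same splitting type on all fibers, so $\E\simeq\tau^*E(a\sigma)$. The bundle $E$ is irreducible. By Lemma \ref{lem:curve} (1), it is semistable, has one block, and equals its socle.
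\end{proof}

\subsection{Surfaces of fibered type}

\begin{lemma}\label{lem:pull}
Let $S\neq C\times\PP^1$ be of fibered type, and let $W,W'$ be stable bundles on $C$ of the same slope.
\begin{enumerate}
\item The bundle $(\tau^*W)_T$ is stable, except possibly if $S=\A_1$ and $r(W)\equiv2\pmod4$.
\item We have $\Hom_T(\tau^*W,\tau^*W')\neq0$ if and only if $W\simeq W'\otimes\lambda$ for some $\lambda\in\Lambda(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be a fiber of $\tau$ and $\omega$ a general orbit of $J$. From $\omega^2=0$ we get $\omega\cdot\sigma=\frac12\sigma^2(\omega\cdot f)$. Hence, for every bundle $E$ on $C$,
\begin{equation}\label{eq:slope}
\mu\big(\tau^*E(a\sigma)_T\big)=(\omega\cdot f)\big(\mu(E)+\tfrac a2\sigma^2\big).
\end{equation}

(1) Let $G=\Autz(S\times_C\PP(W))$, and suppose that $(\tau^*W)_T$ is not stable. By Lemma \ref{lem:T}, $\tau^*W$ has a saturated subsheaf of smaller rank that is invariant and irreducible under $G_0$, with the same slope on $T$. By Lemma \ref{lem:irrell}, it has the form $\tau^*E(a\sigma)$. So $\mu(E)=\mu(W)-\frac a2\sigma^2$ has smaller denominator than $\mu(W)$. This forces $\sigma^2=1$ and $r(W)\equiv2\pmod4$.

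(2) For $S_L$ and $\A_0$, formula \eqref{eq:loc} over $\Omega$ shows that the space is non-zero exactly when $\Hom(W,W'\otimes\P)\neq0$. For $\A_1$, the map $T\to C_F$ becomes the multiplication $[2]\colon C\to C$ over an algebraic closure of $F$. So the same criterion holds with $\P=[2]_*\O_C$. This bundle is invariant under translations, hence semistable of degree zero, and $\Hom(M,\P)=\H^0(M^{-2})$ for $M\in\Pic^0(C)$. In all cases, $\P$ is a union of semistable bundles whose stable factors are the elements of $\Lambda(S)$. The claim follows from the block decomposition of $W'\otimes\P$.
\end{proof}

\begin{proposition}\label{prop:fibered}
Let $S$ be of fibered type. If $G=\Autz(\PP(\E))$ is relatively maximal and transitive on $C$, then it is conjugate over $S$ to a group of Theorem \ref{thmA} {\rm(I)}. Conversely, all the groups listed there over $S$ are relatively maximal.
\end{proposition}

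\begin{proof}
If $\Gb$ is transitive on $S$, then $S=C\times\PP^1$ and $\Gb=C\times\PGL_2$, which is case (i). Otherwise, Proposition \ref{prop:split} and Lemma \ref{lem:irrell} give
\[
\E=\bigoplus_j\E_j,\qquad\E_j=\tau^*W_j(a_j\sigma)^{\oplus m_j},\qquad\Hom_T(\E_i,\E_j)=0\ \text{ for }i\neq j,
\]
with $W_j$ stable and $\E_j$ invariant and irreducible. By Lemma \ref{lem:T} and \eqref{eq:slope}, the number $\mu=\mu(W_j)+\frac{a_j}2\sigma^2$ does not depend on $j$.

If $S=C\times\PP^1$, then $\SL_2$ acts on $\E$. So $\Gb$ is transitive on $S$, a contradiction.

If $S=S_L$ or $\A_0$, then $\sigma$ is invariant. So $\bigoplus_j\E_j(-a_j\sigma)=\tau^*E$ is invariant, where $E=\bigoplus_jW_j^{\oplus m_j}$ is polystable. By maximality, $G$ is conjugate to $\Autz(S\times_C\PP(E))$. By Lemma \ref{lem:pull} (2), $E$ is $S$-separated.

Let $S=\A_1$. Twisting $\E$ by $\sigma$ adds $\frac12$ to $\mu$. We may therefore assume that all $a_j\geq0$ and that the denominator of $\mu$ is not congruent to $2$ modulo $4$. The group $G$ acts on $\PP(\tau_*\E)$, and
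\[
\tau_*\E=\bigoplus_jB_j^{\oplus m_j},\qquad B_j=W_j\otimes\Sym^{a_j}V_1,\qquad\mu(B_j)=\mu.
\]
By Lemma \ref{lem:curve} (1), $\tau_*\E$ is semistable. Choose stable subbundles $W_j'\subset B_j$ of slope $\mu$, and set $E=\bigoplus_jW_j'^{\oplus m_j}$. This is a summand of the socle of $\tau_*\E$, so it is $G_0$-invariant. It is also preserved by $\Aut(\E)=\prod_j\GL_{m_j}$. These two groups generate $G$, because $\Gb=J$. Hence $E$ is $G$-invariant.

The evaluation $\tau^*W_j'\to\tau^*W_j(a_j\sigma)$ is non-zero. On $T$, its source is stable by Lemma \ref{lem:pull} (1), and its target is semistable of the same slope. So it is injective. The image of $\tau^*W_j'^{\oplus m_j}$ in $\E_j$ is invariant, hence of full rank. We obtain an equivariant square birational map $S\times_C\PP(E)\dashrightarrow\PP(\E)$. Again $E$ is $S$-separated by Lemma \ref{lem:pull} (2), and we are in case (iv).

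Conversely, case (i) is covered by Corollary \ref{cor:test} (1). In the other cases, Lemma \ref{lem:pull} shows that $\tau^*E$ satisfies the hypothesis of Lemma \ref{lem:conv}, and Corollary \ref{cor:test} (2) applies.
\end{proof}

\subsection{Surfaces of dense type}

\begin{proposition}\label{prop:dense}
The statement of Proposition \ref{prop:fibered} also holds if $S$ is of dense type.
\end{proposition}

\begin{proof}
Let $G=\Autz(\PP(\E))$ be transitive on $C$. Filter $\E$ by saturated invariant subsheaves with irreducible quotients. These quotients are locally free, since $G$ fixes no point of $S$. By Lemma \ref{lem:irrell}, they have the form $\tau^*W(a\sigma)^{\oplus m}$. Lemma \ref{lem:curve} (1), applied on the invariant curve $\sigma$, shows that all these $W$ have the same slope $\mu$. Write $\L_h=\tau^*M_h$. Since $\sigma$ is invariant, we also get
\begin{equation}\label{eq:twist}
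h^*W\simeq W\otimes M_h\quad\text{for all }h\in G.
\end{equation}
Thus $\E|_\Omega$ is an iterated extension of the bundles $\tau^*W|_\Omega$, and $\M=\tau_*(\E|_\Omega)$ is an iterated extension of the sheaves $W\otimes\P$.

We will find an invariant subsheaf $E\subset\M$, as in Theorem \ref{thmA}, such that $E\otimes\P\to\M$ is an isomorphism. As $\Omega$ is affine over $C$, this means that $\tau^*E|_\Omega\simeq\E|_\Omega$. Then $G$ is conjugate into $\Autz(S\times_C\PP(E))$, and equality holds if $G$ is relatively maximal.

\emph{The case $S=S_L$.} The sheaf $\M$ is a union of semistable bundles of slope $\mu$, so it is the direct sum of its blocks $\M_W$. Each block is invariant, by \eqref{eq:twist} and because $h^*L\simeq L$. The $\P$-module structure gives isomorphisms $L^m\otimes\M_W\simeq\M_{W\otimes L^m}$. Since $L$ has infinite order, taking determinants shows that $\langle L\rangle$ acts freely on the classes of stable bundles. Choose one block in each orbit, and let $E$ be their sum. Then $E\otimes\P\simeq\M$. So $E$ has rank $n$, and it is semistable and $S$-separated. Moreover, for every such $E$,
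\[
\End_\Omega(\tau^*E)=\bigoplus_m\Hom(E,E\otimes L^m)=\End(E).
\]

\emph{The case $S=\A_0$, $p=0$.} By \cite{Atiyah}, we have $\Sym^mF_2\simeq F_{m+1}$, and $\sHom(W,W')$ is a sum of line bundles of degree zero when $W,W'$ are stable of equal slope. The spaces $\H^0(F_m)$ and $\H^1(F_m)$ are one-dimensional. The sequence $0\to F_m\to F_{m+1}\to\O_C\to0$ then shows that $\H^1(F_m)\to\H^1(F_{m+1})$ is zero. Hence $\H^0(M\otimes\P)=\H^0(M)$ and $\H^1(M\otimes\P)=0$ for all $M\in\Pic^0(C)$. It follows that
\[
\Hom_\Omega(\tau^*W,\tau^*W')=\Hom(W,W'),\qquad\Ext^1_\Omega(\tau^*W,\tau^*W')=0.
\]
So $\E|_\Omega\simeq\tau^*E|_\Omega$ with $E$ polystable. The subsheaf $E\subset\M$ is the sum of all stable subsheaves of slope $\mu$, hence it is invariant. Again $\End_\Omega(\tau^*E)=\End(E)$ for every polystable $E$.

For the converse, an equivariant square birational map $S\times_C\PP(E)\dashrightarrow\PP(\E')$ over $S$ is an isomorphism over the orbit $\Omega$. Hence $\End(\E')\subset\End_\Omega(\tau^*E)=\End(E)$. We conclude by Lemma \ref{lem:dim} (2) and Corollary \ref{cor:test} (2).
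\end{proof}

\begin{remark}\label{rem:hom}
Let $p=0$, and let $B\subset\SL_2$ be a Borel subgroup. The homogeneous bundles over $C\times\PP^1$ are exactly the bundles $\SL_2\times^B\PP(E)$, where $E$ is semistable on $C$ and $B$ acts through a homomorphism $B\to\Aut(E)$. Such a homomorphism amounts to a grading $E=\bigoplus_{i\in\mathbb Z}E_i$ and an endomorphism of degree two.

Indeed, if $X$ is homogeneous, Levi's theorem lifts the action of $\SL_2$ on $\PP^1$ to $X$. So $X$ is induced from its restriction $\PP(E)$ to a curve $C\times\{x\}$, and $E$ is semistable by Lemma \ref{lem:curve} (1). The action of the connected solvable group $B$ lifts from $\PP(E)$ to $E$. Conversely, the anti-affine part of $\Autz(\PP(E))$ commutes with $B$ and is transitive on $C$.
\end{remark}

\section{Automorphisms of projective bundles over rational surfaces}\label{sec:rat}

Here $\Pic^0(S)=0$. So $G=\Autz(\PP(\E))$ is linear, and a central extension $\widetilde G$ of $G$ by $\Gm$ acts linearly on $\E$. If $S=\FF_a$ with $a\geq2$, then $\widetilde G$ also acts on $\PP(1,1,a)$ and on the coherent sheaf $j_*(\E|_{\Omega_a})$. The automorphisms of this pair form an algebraic group, and we obtain
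\begin{equation}\label{eq:cone}
\Autz(X)\subset\Autz(X|_{\Omega_a}).
\end{equation}

\subsection{Bundles over Hirzebruch surfaces}

\begin{proposition}\label{prop:Fa}
A relatively maximal group $G=\Autz(X)$ over $S=\FF_a$, with $a\geq0$, is conjugate to a group of Theorem \ref{thmD} {\rm(i)}. Conversely, all those groups are relatively maximal.
\end{proposition}

\begin{proof}
Let $\Omega$ be $\FF_0$ if $a=0$, and the complement of the negative section in $\FF_a$ if $a\geq1$. Suppose that an irreducible invariant curve $\Delta$ meets $\Omega$. If $\Delta$ is a fiber of a ruling, we take this ruling as $\tau$ and set $U=S\setminus\Delta$. Otherwise we set $U=\Omega\setminus\Delta$. This set is quasi-affine, because $\Delta$ is ample on $\FF_0$, or has ample image in $\PP(1,1,a)$.

In both cases, Lemmas \ref{lem:key} and \ref{lem:ruling} allow us to assume that $X=S\times_{\PP^1}\PP(E)$. If $E$ were unstable, the pullback of its maximal destabilizing subbundle would contradict Lemma \ref{lem:key} (2). So $X$ is trivial and $\Gb=\Autz(S)$. This group is transitive on $\Omega$, a contradiction.

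Thus no invariant curve meets $\Omega$. This proves the first claim for $a=0$. For $a\geq2$, we use \eqref{eq:cone}. For $a=1$, we apply Proposition \ref{prop:reg} to the contraction $\FF_1\to\PP^2$.

Conversely, let $X\to\Omega_a$ be as in Theorem \ref{thmD} (i). By Corollary \ref{cor:test} (1), we may assume that the base is not a complete orbit. A fixed point on a Hirzebruch surface gives an invariant fiber. It follows that $a\geq2$, or that $a=1$ and $\Gb$ fixes a point of $\PP^2$, which we blow up. In both cases, $\Gb$ acts on $\FF_a$ without fixed point, and transitively on $\Omega$.

Let $X\dashrightarrow X'$ be an equivariant square birational map to a bundle over a minimal surface $S'$. By (G3), the map $\FF_a\to S'$ is a morphism. So $S'=\FF_a$ if $a\geq2$, and $S'=\PP^2$ if $a=1$. The map $X\dashrightarrow X'$ is an isomorphism over the orbit $\Omega$. If $a\geq2$, then $\Autz(X')\subset\Autz(X)$ by \eqref{eq:cone}. If $a=1$, the isomorphism extends over the remaining point of $\PP^2$, since $\PGL_n$ is affine.
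\end{proof}

\subsection{Bundles over $\PP^2$}

We use that a non-trivial two-dimensional $\SL_2$-module is a Frobenius twist of the standard one, with weights $\pm p^e$.

\begin{lemma}\label{lem:P2}
Let $H\subset\PGL_3$ be a connected algebraic subgroup without fixed point on $\PP^2$. Then one of the following holds:
\begin{enumerate}
\item[\rm(a)] $H=\PGL_3$;
\item[\rm(b)] $H$ preserves a line and contains all translations of its complement;
\item[\rm(c)] $H$ is conjugate to $\PGL_2$ acting on $\Sym^2\PP^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $H$ is transitive, its radical has a non-empty invariant fixed locus, so it is trivial. Then $H$ is semisimple with a complete orbit of dimension two. Hence it has rank two and equals $\PGL_3$.

Otherwise some closed orbit is a smooth rational curve, that is, a conic or a line, and $H$ induces all of $\PGL_2$ on it. In the case of a conic, $p\neq2$, since for $p=2$ the common point of the tangent lines is fixed. This gives (c).

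In the case of a line, $H\subset\kk^2\rtimes\GL_2$ and its linear part contains $\SL_2$. If $H$ contains a non-trivial translation, we get (b). If not, an element with scalar linear part $\neq1$ would be central, and its unique fixed point in $\kk^2$ would be fixed by $H$. Therefore $p=2$ and $H$ maps bijectively to $\SL_2$. So $H$ is the image of $\SL_2$ acting on a module with weights $\lambda,0,-\lambda$, where $\lambda=2^e$, whose only simple submodule has weights $\pm\lambda$. By Frobenius reciprocity, this module embeds in the binary forms of degree $\lambda$, as the span of $x^\lambda,(xy)^{\lambda/2},y^\lambda$. It is a Frobenius twist of the space of quadratic forms, which gives (c).
\end{proof}

\begin{lemma}\label{lem:transl}
Let $G=\Autz(\PP(\E))$ over $\PP^2$. If $\Gb$ is of type {\rm(b)} and $\E$ is irreducible, then there is an equivariant square birational map $\PP(\E)\dashrightarrow\PP^2\times\PP^{n-1}$ over $\PP^2$.
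\end{lemma}

\begin{proof}
The unipotent radical $R$ of $\widetilde G$ is transitive on the complement $U$ of the line. The $\widetilde G$-module $M=\H^0(U,\E)^R$ is non-zero. An element of $M$ that vanishes at a point is zero, so $M\otimes\O_U\to\E|_U$ is injective. Its image is invariant, hence of full rank.
\end{proof}

\begin{proposition}\label{prop:P2}
Let $G=\Autz(\PP(\E))$ be relatively maximal over $\PP^2$. If $\Gb$ has no fixed point and is not transitive, then $G$ is conjugate to a group of Theorem \ref{thmD} {\rm(ii)}. Conversely, all those groups are relatively maximal.
\end{proposition}

\begin{proof}
Let $U\subset\Sym^2\PP^1$ be the affine open set of pairs of distinct points. The map $\kappa$ is \'etale over $U$, so $U=\SL_2/N$, where $N$ is the normalizer of the diagonal torus. Linearized bundles on $U$ correspond to $N$-modules. An irreducible $N$-module has dimension one, or is the unique two-dimensional module $\rho_b$ with weights $\pm b$, for some $b\geq1$. The bundle $\Sch_b$ gives $\rho_b$, and the tangent bundle of $\PP^2$ gives $\rho_2$.

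Note also that a simple bundle whose isomorphism class is fixed by $\SL_2$ or $\SL_3$ is linearizable, because central extensions of these groups by $\Gm$ split.

Let $G$ be as in the statement. By Lemmas \ref{lem:P2} and \ref{lem:key} (3), $\E$ is irreducible. Lemma \ref{lem:transl} and maximality exclude type (b), so $\Gb$ is of type (c). By Lemma \ref{lem:irr}, $\E=\W^{\oplus m}$ with $\W$ simple. The class of $\W$ is fixed by $\SL_2$, by the Krull--Schmidt theorem. So $\SL_2\times\GL_m$ acts on $\E$, and maps onto $G$ by Lemma \ref{lem:dim} (1). The $N$-module of $\W$ is therefore irreducible. It is not one-dimensional, since $\PP(\E)$ is not trivial. Hence it is some $\rho_b$, and $G$ is conjugate to $\Autz(\PP(\Sch_b^{\oplus m}))$.

If $b=p^e$, then $\rho_b$ also comes from a trivial bundle. If $b=2p^e$, it comes from a Frobenius pullback of the tangent bundle. In these cases $G$ is conjugate into the group of a homogeneous bundle, contradicting maximality.

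Conversely, let $b\notin\{p^e,2p^e\mid e\geq 0\}$, and let $G$ be the image of $\SL_2\times\GL_m$ in $\Autz(\PP(\Sch_b^{\oplus m}))$. Suppose that $G$ is conjugate into $G'=\Autz(\PP(\E'))$ over a minimal surface. We show that $G=G'$. By (G3), we may assume that the map of bases is the identity of $\PP^2$. As in Lemma \ref{lem:dim} (2), we have $\Mat_m(\kk)\subset\End(\E')$. So $\E'=\W^{\oplus m}$, where $\PP(\W)$ is $\SL_2$-equivariantly isomorphic to $\PP(\Sch_b)$ over $U$. In particular, $\E'$ is irreducible.

The bundle $\PP(\W)$ is not trivial, as there is no two-dimensional $\SL_2$-module with weights $\pm b$. This holds for every $G$-equivariant model over $\PP^2$. Hence $\W$ is simple by Lemma \ref{lem:irr}, and $\overline{G'}$ is not of type (b) by Lemma \ref{lem:transl}.

Suppose that $\overline{G'}=\PGL_3$. Then $\W$ is $\SL_3$-linearized. Since $\W$ is simple, the resulting action on $\PP(\W)$ extends that of $\SL_2$. So $\W$ comes from a two-dimensional module of a parabolic subgroup, which is irreducible because $\rho_b$ is. Thus $\PP(\W)$ is a Frobenius pullback of the projectivized tangent bundle. This gives $b=2p^e$, a contradiction.

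Therefore $\overline{G'}$ is of type (c), and $\dim G'=3+m^2-1=\dim G$.
\end{proof}

\section{Automorphisms of projective bundles over non-ruled surfaces}\label{sec:nonruled}

Let $S$ be minimal and not birationally ruled.

\begin{proposition}\label{prop:nonruled}
Assume that $G=\Autz(\PP(\E))$ is relatively maximal and that $\Gb$ is an elliptic curve $J$. Then $J=\Autz(S)$, and $G$ is conjugate to a group of Theorem \ref{thmE} {\rm(ii)}.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:split} and Lemma \ref{lem:irr}, we have $\E=\bigoplus_j\W_j^{\oplus m_j}$, where $\W_j$ is simple, $\W_j^{\oplus m_j}$ is irreducible, and $\Hom_T(\W_i,\W_j)=0$ for $i\neq j$. The group $G$ is generated by $G_0$ and $\prod_j\GL_{m_j}$. So each $\W_j$ is invariant and irreducible under $G_0$. By Lemma \ref{lem:T}, the $(\W_j)_T$ are stable of the same slope. Set $\W=\W_1$.

By the theorem of Nishi and Matsumura \cite[Theorem 2]{BrionAct}, there is a $J$-equivariant morphism from $S$ to the quotient of $J$ by a finite subgroup scheme. Write this quotient as $G_0/Z$. The group scheme $Z$ is affine and commutative, and contains the scheme-theoretic kernel $Z'$ of $G_0\to J$. Both $Z$ and $Z'$ are products of a diagonalizable and a unipotent group scheme. Hence $Z'$ has a non-zero eigensheaf in $\sHom(\W,\W_j)$, and its character extends to $Z$.

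This character defines a $G_0$-linearized line bundle on the elliptic curve $G_0/Z$, necessarily of degree zero. Let $M_j\in\Pic^0(S)$ be its pullback. The $Z'$-invariants of $\sHom(\W\otimes M_j,\W_j)$ form a non-zero torsion-free $J$-linearized sheaf. Its restriction to the torsor $T$ descends to $F$, so it has a non-zero section. By stability, this section is an isomorphism $(\W\otimes M_j)_T\simeq(\W_j)_T$, and it is $G_0$-equivariant. By maximality, we may thus assume that
\[
\E=\W\otimes\bigoplus_jM_j^{\oplus m_j}.
\]

It remains to exclude that $S$ is abelian. In that case, $\sEnd(\W)$ is invariant under translation by $J$. Its Fourier--Mukai transform is a complex of rank $\chi=\chi(\sEnd(\W))$, and is invariant under tensoring with the line bundle $P_x$ attached to any $x\in J$. Taking determinants, $P_x^\chi$ is trivial for all $x\in J$, so $\chi=0$. By simplicity and Serre duality, $\dim\H^1(\sEnd(\W))=2$. A simple bundle on an abelian variety $S$ with $\dim\H^1(\sEnd)=\dim S$ is semi-homogeneous \cite[Theorem 5.8]{Mukai}, i.e.\ its projectivization is homogeneous. The $M_j$ are invariant under translations, so $\PP(\E)$ is homogeneous too. This contradicts $\Gb=J$.
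\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thmA}]
By (G3) and Proposition \ref{prop:reg}, we may assume that the base is geometrically ruled over $C$. If the group acts trivially on $C$, we apply Proposition \ref{prop:trivialC}. Otherwise $g=1$ and the action on $C$ is transitive, and we apply Propositions \ref{prop:fibered} and \ref{prop:dense}. The same three propositions give the converse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The bases are minimal and have no fixed point, so the first claim follows from (G3). The second is Corollary \ref{cor:test} (1).

Operation (1) does not change $X$. For $\lambda\in\Lambda(S)$, we have $\tau^*\lambda\simeq\O_S(\Delta)$ with $\Delta$ an $\Autz(S)$-invariant divisor. On $S_L$, it is a multiple of the difference of the two invariant sections. On $\A_1$, it exists because $(\tau^*\lambda)_T$ is trivial by Lemma \ref{lem:pull} (2). The blocks are invariant, so twisting one of them by $\Delta$ is equivariant. This gives (2). Operation (3) is the construction in the proof of Proposition \ref{prop:fibered}, applied to $\E=\tau^*E(\sigma)$. By maximality, these maps conjugate the two groups.

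Conversely, a conjugating map is an isomorphism over an invariant open set. After operation (1), we get $\tau^*E'\simeq\tau^*E(a\sigma)$ for some $a$, on $\Omega$ in the dense case and on $T$ in the fibered case. If $S\neq\A_1$, then $\O(\sigma)$ is trivial there, and we may take $a=0$. If $S=\A_1$, the canonical bundle of $S$ is trivial on $T$ and has degree $-2$ on the fibers of $\tau$. So we may take $a\in\{0,1\}$. If $a=1$, then $\mu(E')=\mu(E)+\frac12$. Neither denominator is $2$ modulo $4$, so $4\mid r(E)$, and operation (3) reduces us to $a=0$.

In the fibered case, Lemma \ref{lem:pull} now matches the blocks of $E$ and $E'$ up to $\Lambda(S)$. In the dense case, we have $E\otimes\P\simeq E'\otimes\P$, and the proof of Proposition \ref{prop:dense} recovers the blocks from this sheaf up to $\Lambda(S)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
Items (2)--(4) are cases (ii)--(iv) of Theorem \ref{thmA} in rank two. Let $\PP(\E)$ be homogeneous over $C\times\PP^1$. If $\E$ is balanced on the fibers of $\tau$, then $\PP(\E)=\PP(E)\times\PP^1$ with $E$ semistable. Otherwise, after a twist, there is an invariant exact sequence
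\[
0\to M\boxtimes\O(b)\to\E\to\O\to0,\qquad b>0,
\]
and $\deg M=0$ by Lemma \ref{lem:curve} (1). Its class lies in $\H^1(C,M)\otimes\H^0(\PP^1,\O(b))$ and is fixed by $\SL_2$ up to a scalar. No non-zero binary form of degree $b>0$ has this property, so the sequence splits. Conversely, all bundles in (1) are homogeneous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
By (G3) and Proposition \ref{prop:reg}, we may assume that the base is a Hirzebruch surface, or is $\PP^2$ without fixed point. If the action on $\PP^2$ is transitive, we are in case (i). The other cases and the converse are Propositions \ref{prop:Fa} and \ref{prop:P2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
By Proposition \ref{prop:reg}, we may work over $S$. Let $G=\Autz(\PP(\E))$ be relatively maximal. If $\Gb$ is trivial, then $\PP(\E)$ is trivial by Lemmas \ref{lem:key} (3) and \ref{lem:irr}. So $\Autz(S)=\Gb$ is trivial, which is case (i). If $\dim\Gb=1$, Proposition \ref{prop:nonruled} gives case (ii). If $\dim\Gb=2$, we are in case (iii).

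Conversely, case (iii) follows from Corollary \ref{cor:test} (1). In cases (i) and (ii), the bundle $\PP(\E)$ is homogeneous, since $\Autz(S)$ acts trivially on $\Pic^0(S)$. We conclude by Corollary \ref{cor:test} (2), using Lemma \ref{lem:alg} in case (i) and Lemma \ref{lem:conv} in case (ii).
\end{proof}

\begin{remark}\label{rem:corr}
Let $p=0$. We compare Corollary \ref{corC} with \cite[Theorem A]{Fong}, writing $\A_1=\Sym^2C$.

Case (iii) there is $X=\A_1\times_C\A_1$, which also appears in \cite[Theorem C]{FZ}. By (G1), $\Autz(X)$ is the neutral component of $\{(x,y)\in C\times C\mid2x=2y\}$, that is, the diagonal copy of $C$. It preserves the four sections of $X\to\A_1$ given by the graphs of the translations by $2$-torsion points. Sending three of them to $0,1,\infty$ conjugates $\Autz(X)$ to a proper subgroup of $\Autz(\A_1\times\PP^1)=C\times\PGL_2$. So this group is not relatively maximal.

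Case (viii) there is $\PP(\O\oplus\O(2\sigma+\tau^*D))$ over $\A_1$, with $\deg D=-1$. For $t\in C$ of order two, the pairs $\{x,x+t\}$ form an orbit $\omega$ of degree two over $C$. Hence $2\sigma+\tau^*D\sim\omega+\tau^*D'$ with $\deg D'=0$. An elementary transformation over $\omega$ conjugates the group to that of $\PP(\O\oplus\O(\tau^*D'))$, which is case (iv) there. So these two families give the same conjugacy classes.
\end{remark}

\end{document}
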